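\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\iy}{\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{^{\rm sym}}
\newcommand{\sign}{{\rm sign}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}

\begin{document}

\title{Skewsymmetric Toeplitz determinants and Hankel determinants
with nonsmooth symbols}
\author{Claude}
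\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quotient of a skewsymmetric Toeplitz determinant by the
Toeplitz determinant of the underlying even symbol. Basor and Ehrhardt
conjectured a universal asymptotic formula for it, which has since been proved
for Fisher-Hartwig symbols with a smooth regular part. We drop all smoothness
away from the points $\pm1$ and show that an explicit correction factor then
appears. The conjectured formula holds under a Dini-Lipschitz condition near
$\pm1$, and this condition is sharp. We also prove a strong Szeg\H{o} theorem
for Hankel moment determinants which holds for every nonnegative symbol with an
integrable logarithm.
\end{abstract}


\section{Introduction}

In this paper we determine how irregular an even symbol may be before an
asymptotic relation between Toeplitz and Hankel determinants, conjectured by
Basor and Ehrhardt \cite{BE1}, breaks down. We express the relevant quotient of
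determinants by an exact integral and then evaluate this integral
asymptotically.

We start by fixing the notation. Points of the unit circle $\T$ are written
$z=e^{i\theta}$, $-\pi<\theta\le\pi$, and $dm=d\theta/2\pi$. For $a\in L^1(\T)$
with Fourier coefficients $a_n$, and for $b\in L^1[-1,1]$, put
$$
T_N(a)=(a_{j-k}),\qquad H_N(a)=(a_{j+k+1}),\qquad
H_N[b]=\Big(\frac1\pi\int_{-1}^1b(x)(2x)^{j+k}\,dx\Big),
$$
where $0\le j,k<N$. Throughout, $a$ is even, that is, $a(1/z)=a(z)$, and
$b(\cos\theta)=a(e^{i\theta})$. Let $\chi(e^{i\theta})=i\,\sign\theta$. By
\cite[Theorem 4.2]{BE1},
\begin{equation}\label{f.R}
R_N(a):=\frac{\det T_{2N}(\chi a)}{\det T_{2N}(a)}
=\frac{(\det H_N[b])^2}{\det T_{2N}(a)}.
\end{equation}
With $G$ denoting the Barnes function, the formula in question is
\begin{equation}\label{f.conj}
R_N(a)\sim N^{-1/2}G^2(1/2)G^2(3/2),\qquad N\to\iy.
\end{equation}

In \cite{BE1} this was proved for piecewise smooth symbols with the additional
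symmetry $a(-z)=a(z)$, and it was conjectured for even symbols on the basis of a
computation for piecewise smooth ones. A limit theorem for a related quotient is
given in \cite{BE2}. The strongest results known to us are those of Deift, Its
and Krasovsky. Their Theorems 1.1 and 1.20 in \cite{DIK} yield (\ref{f.conj})
for even symbols with finitely many Fisher-Hartwig singularities, none at
$\pm1$, whose jump parameters satisfy $|\Re\beta_j|<1/2$. The regular part $e^V$
has to satisfy $\sum|k|^s|V_k|<\iy$ for some $s>1$ depending on the
singularities \cite{DIK2}. Duits and Kozhan \cite{DK} treat quotients of
Toeplitz determinants over an irregular background, but their perturbing factor
is continuous, which excludes $\chi$. Bradinoff and Duits \cite{BD} obtain
bounds for Toeplitz determinants when $V_k=O(1/|k|)$.

Our symbols need no smoothness away from $\pm1$. We call $a=e^V$
\emph{admissible} if
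\begin{itemize}
\item[(A1)] $V$ is even, and $V$ and $a$ belong to $L^1(\T)$;
\item[(A2)] the $L^\iy$-distance from $\Im V$ to the continuous functions is
less than $\pi/2$;
\item[(A3)] on two closed arcs $\Gamma=\{|\sin\theta|\le\sigma_0\}$ around
$\pm1$, the function $V$ has a modulus of continuity
$\omega(\delta)=o(|\log\delta|^{-1/2})$.
\end{itemize}
Condition (A2) is void for $a\ge0$, and for jumps it amounts to
$|\Re\beta_j|<1/2$. Let $V^c=2\sum_{k\ge1}V_k\sin k\theta$ be the conjugate
function of $V$, and put
\begin{equation}\label{f.L}
L_N(a)=\frac1\pi\int_{1/N}^{\pi-1/N}
\frac{\cos(2N\theta+V^c)-\cos2N\theta}{\sin\theta}\,d\theta.
\end{equation}
Our main result, Theorem \ref{t.main}, says that for every admissible symbol
$$
R_N(a)\sim N^{-1/2}G^2(1/2)G^2(3/2)\,e^{L_N(a)}.
$$
Thus (\ref{f.conj}) holds if and only if $e^{L_N(a)}\to1$. We show that this is
the case if $\omega(\delta)=o(1/|\log\delta|)$, and that it fails for a positive
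continuous symbol with $\omega(\delta)=O(1/|\log\delta|)$. The bound $\pi/2$ in
(A2) is sharp as well. We prove nothing when $\log|a|$ is not integrable, and
(A2) does not cover all the root singularities with nonreal exponents that are
allowed in \cite{DIK}.

A second problem is the asymptotics of $\det H_N[b]$ itself. For sufficiently
smooth $V$ there is an analogue of the strong Szeg\H{o} theorem; see
\cite{Hi,Jo,DIK} and \cite[Corollary 5.4]{BE1}. For Toeplitz determinants
Golinskii and Ibragimov \cite{GI} removed all smoothness assumptions from that
theorem. Theorem \ref{t.szego} does the same for Hankel moment determinants.

Here is the plan. Section 2 contains the exact identity. Its kernel is estimated
in Section 3 and examined near the endpoints in Section 4. The results on
(\ref{f.conj}) are in Section 5. Section 6 deals with Hankel determinants and
depends only on Section 2.


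\section{An integral identity for the quotient of determinants}

We first collect some classical facts about conjugate functions (cf.\
\cite{Zy}). Write $x=\cos\theta$, $\sigma=|\sin\theta|$, $\tilde g(z)=g(1/z)$,
$g\sym=g+\tilde g$, and
$$
P_r(z)=\frac{1-r^2}{(1-rz)(1-r/z)},\qquad -1<r<1.
$$
For even $h\in L^1(\T)$ let $h_+(z)=h_0/2+\sum_{k\ge1}h_kz^k$. This function has
the boundary values $(h+ih^c)/2$, and $h_+(r)=\frac12\int P_rh\,dm$.

\begin{proposition}\label{p.conj}
Let $h\in L^1(\T)$ be even and $-1<r<1$.
\begin{itemize}
\item[(a)] If $h$ is real and $|h|\le\gamma<\pi/2$, then
$\int P_re^{\pm h^c}dm\le1/\cos\gamma$.
\item[(b)] If $q\ge1$ and $\|h\|_\iy\le1/(4q)$, then
$\int P_r\big(|e^{h_+}-1|^q+|e^{ih^c}-1|^q\big)dm\le C_q\|h\|_\iy^q$.
\item[(c)] If $h$ is continuous at $\pm1$, then $h^c\to0$ in measure with
respect to $P_r\,dm$ as $r\to\pm1$.
\end{itemize}
\end{proposition}
\begin{proof}
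In (a), the function $\Re e^{\mp2ih_+}$ is positive and harmonic, is at most $1$
at $r$, and has the boundary values $e^{\pm h^c}\cos h$. Applying (a) to the real
and imaginary parts of $h/\|h\|_\iy$ gives
$\int P_r\exp(|h^c|/(2\|h\|_\iy))\,dm\le C$, which implies (b). The substitution
$z\mapsto(z+r)/(1+rz)$ preserves evenness and commutes with $h\mapsto h^c$.
Hence (c) follows from Kolmogorov's weak type inequality and from
$\int P_r|h-h(\pm1)|\,dm\to0$.
\end{proof}

We often use that, for $g\ge0$,
\begin{equation}\label{f.carl}
\int_{\sigma\le\delta}g\,dm\le C\delta\max_\pm\int P_{\pm(1-\delta)}\,g\,dm,
\qquad0<\delta\le1.
\end{equation}
Integrals of $g$ against functions of $\sigma$ are then estimated by summing
over dyadic ranges of $\sigma$.

An even weight $w$ is called \emph{sectorial} if $w$ and $\log w$ are integrable
and $|\Im\log w|\le\gamma<\pi/2$. For such a weight put
$$
W=e^{(\log w)_+},\qquad O=e^{(\log|w|)_+},\qquad U=W/\tilde W,\qquad\nu=1/|U|.
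$$
Then $w=W\tilde W$, $|O|^2=|w|$, $|O/W|^2=\nu$ and $\tilde\nu=1/\nu$.
Proposition \ref{p.conj}(a) gives an exponent $p_0>1$ such that
\begin{equation}\label{f.nu}
\sup_r\int P_r\,\nu^{\pm p_0}\,dm<\iy.
\end{equation}
Hence $O$, $O/W$ and $W/O$ are outer functions in $H^2$, and $W\in H^1$.

Let $\ip fg=\int fgw\,dm$ (a bilinear form) and $\|f\|^2=\int|f|^2|w|\,dm$. Let
$\cP_N$ be the space of polynomials in $x$ of degree less than $N$, regarded as
even Laurent polynomials in $z$. Since
$|\ip p{\bar p}|\ge\|p\|^2\cos\gamma$, the determinant
$$
D_N(w)=\det\big(\ip{(2x)^j}{(2x)^k}\big)_{j,k=0}^{N-1}
$$
is nonzero. For the same reason the projection $\Pi$ onto $\cP_N$ which is
orthogonal for $\ip\cdot\cdot$ has norm at most $1/\cos\gamma$. Put $Q=I-\Pi$.
For $p\in\cP_N$ we have $z^{N-1}pO\in H^2$, and therefore
\begin{equation}\label{f.eval}
|\zeta^{N-1}p(\zeta)O(\zeta)|\le\|p\|(1-|\zeta|^2)^{-1/2},\qquad|\zeta|<1.
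\end{equation}

The next result is Szeg\H{o}'s asymptotics in a form that allows complex weights.

\begin{proposition}\label{p.chr}
Let $w$ be sectorial and $c(z)=\prod_{j=1}^d(1-\zeta_jz)(1-\zeta_j/z)$ with
distinct $\zeta_j$, $0<|\zeta_j|<1$. Then
$$
\lim_{N\to\iy}\frac{D_N(cw)}{D_N(w)}
=\prod_j\frac{W(0)}{W(\zeta_j)}\prod_{j<k}\frac1{1-\zeta_j\zeta_k}.
$$
\end{proposition}
\begin{proof}
Let $p_N=Q(z^N+z^{-N})$ be the orthogonal polynomial that is monic in $2x$. Fix a
polynomial $y(z)$ and put $g=(z^N\tilde y)\sym$. For large $N$ we have
$g-y(0)p_N=\Pi g$. The function $(z^N/\tilde W)\sym$ is orthogonal to $\cP_N$, so
$\|\Pi g\|\le C\|y-1/W\|$. By (\ref{f.eval}), for $0<|\zeta|<1$,
$$
\limsup_{N\to\iy}|y(\zeta)-y(0)\zeta^Np_N(\zeta)|\le C_\zeta\|y-1/W\|.
$$
The norm on the right is the $H^2$-norm of $Oy-O/W$, which Beurling's theorem
makes arbitrarily small. Hence $\zeta^Np_N(\zeta)\to W(0)/W(\zeta)$. With
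$u_j=\zeta_j+1/\zeta_j$ we have $c=\prod\zeta_j(u_j-2x)$, and Christoffel's
formula reads
$$
\frac{D_N(cw)}{D_N(w)}=\prod_j\zeta_j^N\;
\frac{\det\big(p_{N+k-1}(\zeta_j)\big)_{j,k=1}^d}{\prod_{j<k}(u_k-u_j)}.
$$
It remains to note that $u_k-u_j=(\zeta_k^{-1}-\zeta_j^{-1})(1-\zeta_j\zeta_k)$.
\end{proof}

From here to the end of Section 4, the symbol $a$ is sectorial and admissible,
and
$$
w=w_t=a\,(1+x)^{(1+t)/2}(1-x)^{(1-t)/2},\qquad-1\le t\le1.
$$
We suppress the dependence on $N$ and $t$. With $W_a=e^{V_+}$ and $U_a=e^{iV^c}$
we have $W=W_aZ_t$ and $U=U_aU_t$, where
$$
Z_t=2^{-1/2}(1+z)^{(1+t)/2}(1-z)^{(1-t)/2},\qquad
U_t=z\,e^{-i\pi(1-t)\,\sign\theta/2}.
$$
In particular $\nu$ does not depend on $t$, and $W_a(r)\to e^{V(\pm1)/2}$ as
$r\to\pm1$. By Proposition \ref{p.conj}(c) and the uniform integrability given by
(\ref{f.nu}),
\begin{equation}\label{f.U}
\int P_r\big(|U_a-1|+|e^{-iV^c/2}-1|^2\big)\,dm\to0,\qquad r\to\pm1.
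\end{equation}

Introduce the functions
$$
f_r=\frac{z^{1-N}}{W(z)(1-rz)},\qquad g_r=\frac{z^N}{\tilde W(z)(1-rz)},\qquad
\varphi_r=f_r\sym,\qquad\psi_r=g_r\sym.
$$
By (\ref{f.nu}) their norms are at most $C(1-r^2)^{-1/2}$. Put
$\kappa=1/(1-rs)$. Cauchy's and Poisson's formulas give, for $p\in\cP_N$,
\begin{equation}\label{f.rep}
\ip{\varphi_r}p=2r^{N-1}W(r)p(r),\qquad\ip{\psi_r}p=0,\qquad
\ip{P_r}{\psi_s}=2\kappa\,r^NW(r).
\end{equation}
Finally, for $r,s\ne0$, define
$$
k_r=\Pi\varphi_r,\qquad q_r=\frac{QP_r}{r^NW(r)},\qquad
\cK(r,s)=\frac14\ip{k_r}{k_s}\ip{q_r}{q_s}.
$$

\begin{theorem}\label{t.id}
For each $N\ge1$,
$$
R_N(a)=\exp\Big(-\frac14\int_{-1}^1(1-|t|)
\int_{-1}^1\!\int_{-1}^1\cK(r,s)\,dr\,ds\,dt\Big).
$$
\end{theorem}
\begin{proof}
Clearly $\det H_N[b]=D_N(w_0)$. Theorem 2.3 of \cite{BE1}, applied to $a(z)$ and
to $a(-z)$, gives $\det(T_N(a)\pm H_N(a))=D_N(w_{\pm1})$. The product of these
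two determinants is $\det T_{2N}(a)$. Hence
\begin{equation}\label{f.RD}
R_N(a)=\frac{D_N(w_0)^2}{D_N(w_1)D_N(w_{-1})}
=\exp\Big(-\int_{-1}^1(1-|t|)\,\partial_t^2\log D_N(w_t)\,dt\Big).
\end{equation}
Let $e_j$ and $e_j^*$ be dual bases of $\cP_N$, and let
$$
\ell=\partial_t\log w_t=\frac12\log\frac{1+x}{1-x}=\int_{-1}^1\frac{P_r-1}{2r}\,dr.
$$
The integral converges in norm, because $a$ is bounded on $\Gamma$.
Differentiating the Gram determinant twice gives the usual variance formula
$$
\partial_t^2\log D_N(w_t)
=\sum_j\big(\ip{\ell e_j}{\ell e_j^*}-\ip{\Pi\ell e_j}{\ell e_j^*}\big)
=\sum_j\ip{Q\ell e_j}{Q\ell e_j^*}.
$$
For $p\in\cP_N$ we have $P_r\,(p-p(r))\in\cP_N$, so $Q(P_rp)=p(r)QP_r$. By
(\ref{f.rep}), $Q(\ell p)=\frac14\int_{-1}^1\ip{k_r}p\,q_r\,dr$. Inserting this
yields $\partial_t^2\log D_N(w_t)=\frac14\iint\cK\,dr\,ds$.
\end{proof}


\section{Estimates for the kernel}

The aim of this section is to show that $k_r$ and $q_r$ are close to $\varphi_r$
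and $\psi_r$ unless $1-|r|=O(1/N)$. We take $N$ large, and constants do not
depend on $N,t,r,s$.

Choose a smooth even function $\tau$ which is supported in the interior of
$\Gamma$ and equals $1$ for $\sigma\le2\sigma_1$, where $\sigma_1>0$. Put
\begin{equation}\label{f.split}
V'=\tau V,\qquad V''=V-V',\qquad\rho=1-N^{-1/4},\qquad h=V'-P_\rho*V'.
\end{equation}
Then $\|h\|_\iy\le\omega_N:=C(\omega(N^{-1/8})+N^{-1/8})$, and
$\omega_N^2\log N\to0$ by (A3).

\begin{proposition}\label{p.poly}
There are polynomials $y=y_{N,t}$ of degree at most $N/2$ such that $\eps=Wy-1$
satisfies, for each $M>0$,
$$
\limsup_{N\to\iy}\,\sup_t\int\frac{|\eps|^2\,\nu\,dm}{\sigma+M/N}\le\frac CM.
$$
\end{proposition}
\begin{proof}
We construct polynomials $y_a$ and $y_t$, of degree at most $N/4$, such that
\begin{equation}\label{f.two}
\int\frac{|W_ay_a-1|^2\,\nu\,dm}{\sigma+1/N}\to0,\qquad
|Z_ty_t-1|\le\frac C{1+N\sigma}.
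\end{equation}
Then $y=y_ay_t$ has the required property, by (\ref{f.carl}) and (\ref{f.nu}).

For $0\le\beta\le1$ we have $(1-z)^{-\beta}=\int_0^1(1-uz)^{-1}d\mu(u)$ with a
probability measure $\mu$ (a beta distribution or a point mass). Let
$E(z)=(z+\dots+z^n)/n$ with $n=[N/8]$. Then
$\int(1-E(uz))(1-uz)^{-1}d\mu(u)$ is a polynomial of degree less than $n$. On
$\T$ we have $|E(uz)|\le C/(1+n|1-z|)$. Also
$\int|1-uz|^{-1}d\mu\le\sqrt2\,|1-z|^{-\beta}$, since the values $(1-uz)^{-1}$
lie in one quadrant. So this polynomial approximates $(1-z)^{-\beta}$ with
relative error at most $C/(1+n|1-z|)$. Treating $1+z$ in the same way, we
obtain $y_t$.

Next let $W'=e^{V'_+}$, $W''=e^{V''_+}$ and $Y=O/W$. As $V'$ is continuous,
$1/W'\in H^2$. The function $W'$ is analytic and nonzero off the support of
$\tau$, and so is $W''$ on the arcs $\sigma<2\sigma_1$. Hence
$|YW''|^2=|a||W'|^{-2}$ is integrable, and $YW''$ is an outer function in $H^2$.
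Let $l$ be the linear polynomial with $lW''=1$ at $\pm1$. Then
$Y(1-lW'')/(1-z^2)\in H^2$. Given $\delta>0$, Beurling's theorem yields a
polynomial $p$ such that $pYW''$ is within $\delta$ of this function. For
$y''=l+(1-z^2)p$ this means
$$
\int|y''W''-1|^2\,\nu\,\sigma^{-2}\,dm\le4\delta^2.
$$
Let $y'$ be the Taylor polynomial of $1/W'(\rho z)$ of degree $[N^{1/2}]$. Its
error on $\T$ is $O(1/N)$. Since $e^{h_+}=W'(z)/W'(\rho z)$,
$$
W_ay'y''-1=(y''W''-1)+y''W''(e^{h_+}-1)+y''W_a\big(y'-1/W'(\rho z)\big).
$$
Consider the contributions of these three terms to the integral in
(\ref{f.two}). The first is at most $4\delta^2$. The third tends to zero, because
$|W_a|^2\nu=|a|$. For the second, H\"older's inequality, (\ref{f.nu}) and
Proposition \ref{p.conj}(b) give $\int P_r|e^{h_+}-1|^2\nu\,dm\le C\omega_N^2$.
So by (\ref{f.carl}) the set $\sigma\le\sigma_1$ contributes
$O(\omega_N^2\log N)$. On the rest of $\T$ the integrand is at most a constant
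times $|a||1/W'(\rho z)-1/W'(z)|^2$. Here the difference tends to zero in $L^2$
on $\Gamma$, where $a$ is bounded, and uniformly off $\Gamma$. Letting
$\delta\to0$ sufficiently slowly, we obtain $y_a=y'y''$.
\end{proof}

Put $I_M=\{r:|r|\le1-M/N\}$ and
$$
A(r,s)=\ip{f_r}{f_s}=\int\frac{z^{2N-2}\,U\,dm}{(1-r/z)(1-s/z)},\qquad
B(r,s)=\ip{g_r}{g_s}=\int\frac{z^{2N}\,U\,dm}{(1-rz)(1-sz)}.
$$
We define the remainder $\cR$ by
\begin{equation}\label{f.K}
\cK=\kappa^2+\kappa(A-B)+\cR.
\end{equation}

\begin{proposition}\label{p.est}
Let $0<\eta\le1\le M$. Then
\begin{align}
\limsup_{N\to\iy}\,\sup_t\int_{I_M}\int_{I_\eta}|\cR|\,ds\,dr&\le C_\eta M^{-1/2},
\label{f.meso}\\
\limsup_{N\to\iy}\,\sup_t\int_{(-1,1)\setminus I_\eta}\int_{-1}^1|\cK|\,ds\,dr
&\le C\eta^{1/2}.\label{f.edge}
\end{align}
Moreover, $|\cR|\le C_{\eta,M}N^2$ for $r,s\in I_\eta\setminus I_M$.
\end{proposition}
\begin{proof}
We have $2(1-rs)\ge(1-|r|)+(1-|s|)$ and $2|1-sz|\ge\sigma+1-|s|$. Apply Schur's
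test with the functions $(1-|s|)^{-1/2}$ and $\sigma^{-1/2}$, using
(\ref{f.carl}) and (\ref{f.nu}). It shows that $\kappa$ is a bounded kernel on
$L^2(-1,1)$, and that
\begin{equation}\label{f.bessel}
\int_{-1}^1\Big(\int\frac{|v|\,\nu\,dm}{|1-sz|}\Big)^2ds\le C\int|v|^2\nu\,dm.
\end{equation}
In particular, for even $v$,
\begin{equation}\label{f.bessel2}
\int_{-1}^1\big(|\ip v{\varphi_s}|^2+|\ip v{\psi_s}|^2\big)\,ds\le C\|v\|^2.
\end{equation}
With $\eps$ from Proposition \ref{p.poly} and $n=[N/2]$, put
$$
e(r)=\Big(\int\frac{|\eps|^2\,\nu\,dm}{|1-rz|^2}\Big)^{1/2}
+\frac{|r|^n}{\sqrt{1-r^2}}.
$$
Since $\int_{I_M}|1-rz|^{-2}dr\le C/(\sigma+M/N)$, we have, for every $M>0$,
\begin{equation}\label{f.e}
\limsup_{N\to\iy}\,\sup_t\int_{I_M}e(r)^2\,dr\le C/M.
\end{equation}

Let us show that
\begin{equation}\label{f.res}
\|\varphi_r-k_r\|+\|\psi_r-q_r\|\le Ce(r).
\end{equation}
The function $(1+\eps)(1-(rz)^n)f_r$ is a Laurent polynomial with exponents
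between $1-N$ and $0$. Its symmetrization lies in $\cP_N$ and is within $Ce(r)$
of $\varphi_r$. This bounds $\varphi_r-k_r=Q\varphi_r$.

Next, $(1+\tilde\eps)g_r=z^N\tilde y/(1-rz)$. Comparing poles, we see that its
symmetrization differs from $r^{-N}y(r)P_r$ by an element of $\cP_N$. Applying
$Q$ gives $(1+\eps(r))q_r=\psi_r+Q(\tilde\eps g_r)\sym$, that is,
$$
(1+\eps(r))(\psi_r-q_r)=\eps(r)\psi_r-Q(\tilde\eps g_r)\sym.
$$
Here $\|\tilde\eps g_r\|\le e(r)$, and by (\ref{f.nu})
$$
|\eps(r)|^2\le C\int P_r|\eps|^2\nu\,dm\le C(1-r^2)e(r)^2.
$$
On $I_M$ we have $P_r\le C/(\sigma+M/N)$. Hence there is a fixed $M_0$ such that
$|\eps(r)|\le1/2$ on $I_{M_0}$ for large $N$, and (\ref{f.res}) follows there.
If $r=\pm(1-\delta)$ with $\delta\le M/N$, direct estimation gives
$\|P_r\|^2\le C\delta^{\mp t}$ and $|W(r)|^2\ge C^{-1}\delta^{1\mp t}$. Thus
\begin{equation}\label{f.q}
\|q_r\|\le C_M(1-r^2)^{-1/2},\qquad r\notin I_M.
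\end{equation}
This proves (\ref{f.res}) off $I_{M_0}$, where $|r|^n$ is bounded from below. It
also proves the last assertion of the proposition.

We turn to $A$ and $B$. Since $(1+\tilde\eps)U=W\tilde y$, the integral of
$(1+\tilde\eps)g_rg_sw$ vanishes. The integral of
$(1+\eps)(1-(rz)^n)(1-(sz)^n)f_rf_sw$ vanishes too, since only negative powers of
$z$ occur in it. Therefore
$$
|B|\le\int\frac{|\eps|\,\nu\,dm}{|1-rz||1-sz|},\qquad
|A|\le C\int\frac{(|\eps|+|r|^n+|s|^n)\,\nu\,dm}{|1-rz||1-sz|}.
$$
Writing $e_M$ for the norm of $e$ in $L^2(I_M)$, we obtain from (\ref{f.bessel})
$$
\|B\|_{L^2(I_M\times I_\eta)}\le Ce_M,\qquad
\|A\|_{L^2(I_\eta\times I_\eta)}\le Ce_\eta.
$$
Now $\ip{\varphi_r}{\varphi_s}=2\kappa+2A$ and $\ip{\psi_r}{\psi_s}=2\kappa+2B$,
while $\ip{q_r}{\psi_s}=2\kappa$ by (\ref{f.rep}). It follows that
\begin{align*}
\tfrac12\ip{k_r}{k_s}&=\kappa+A+A',&
A'&=-\tfrac12\ip{\varphi_r-k_r}{\varphi_s-k_s},\\
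\tfrac12\ip{q_r}{q_s}&=\kappa-B+B',&
B'&=\tfrac12\ip{\psi_r-q_r}{\psi_s-q_s}.
\end{align*}
Thus $\cR=\kappa(A'+B')+(A+A')(B'-B)$, and $|A'|+|B'|\le Ce(r)e(s)$ by
(\ref{f.res}). The integral in (\ref{f.meso}) is therefore at most
$Ce_Me_\eta(1+e_\eta)^2$, and (\ref{f.meso}) follows from (\ref{f.e}).

Finally, let $r\notin I_1$, and let $r_0=\pm(1-1/N)$ have the sign of $r$. The
square of $\sup\{|p(r)|:p\in\cP_N,\ \|p\|\le1\}$ is the sum of the squares of the
first $N$ orthonormal polynomials of $|w|$. Their zeros lie in $-1<x<1$, so the
supremum is not larger at $r$ than at $r_0$. Moreover,
$|W(r)|\le C|W(r_0)|=C|O(r_0)|$. Now (\ref{f.rep}) with $p=\overline{k_r}$ and
(\ref{f.eval}) give $\|k_r\|\le CN^{1/2}$. By (\ref{f.q}),
$$
\int_{(-1,1)\setminus I_\eta}\|k_r\|\,\|q_r\|\,dr\le C\eta^{1/2}.
$$
To obtain (\ref{f.edge}) it remains to see that
$\int|\cK(r,s)|\,ds\le C\|k_r\|\|q_r\|$. For the part $s\notin I_1$ this follows
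from the last inequality with $\eta=1$. For $s\in I_1$ write
$\ip{k_r}{k_s}=\ip{k_r}{\varphi_s}$ and $q_s=\psi_s-(\psi_s-q_s)$, and use the
Cauchy-Schwarz inequality with (\ref{f.bessel2}), (\ref{f.e}) and (\ref{f.res}).
\end{proof}


\section{The kernel near the endpoints}

When $1-|r|$ and $1-|s|$ are of order $1/N$, the remainder $\cR$ is not small.
However, it is asymptotically the same as for the symbol $1$. We indicate the
symbol by a subscript. The use of normal families in the following proof goes
back to Lubinsky's work on universality \cite{Lu}.

\begin{proposition}\label{p.micro}
Fix $t$ and $\alpha,\beta>0$. Let $r=\pm(1-\alpha/N)$ and $s=\pm(1-\beta/N)$,
with any choice of the two signs. Then $\cR_a(r,s)-\cR_1(r,s)=o(N^2)$.
\end{proposition}
\begin{proof}
By (\ref{f.U}), $A_a-A_1$ and $B_a-B_1$ are $o(N)$. So it suffices to show that
$N^{-1}\ip{k_r}{k_s}$ and $N^{-1}\ip{q_r}{q_s}$ have limits that do not depend on
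$a$. Replacing $z,t$ by $-z,-t$ if necessary, we assume $r>0$.

Let $\cH$ be the space of even functions in $L^2(\R,|\xi|^{1-t}d\xi)$, with the
bilinear form $[\Phi,\Psi]=\int\Phi\Psi|\xi|^{1-t}d\xi$. Let $\cS$ consist of the
even Schwartz functions whose Fourier transforms have support in $(-1,1)$. Let
$\Pi_\iy$ be the orthogonal projection of $\cH$ onto the closure of $\cS$.

For even functions $v_N$ on $\T$ with $\sup\|v_N\|<\iy$ put
$$
\hat v_N(\xi)=c_Nv_N(e^{i\xi/N}),\qquad c_N^2=2^tN^{t-2}/(2\pi).
$$
We say that $v_N$ has the \emph{profile} $\Phi\in\cH$ if $\hat v_N\to\Phi$ in
$L^2(|\xi|^{1-t}d\xi)$ on every bounded interval. We call $v_N$ \emph{tight} if
$$
\lim_{M\to\iy}\limsup_{N\to\iy}\int_{|\theta|>M/N}|v_N|^2|w|\,dm=0.
$$
Recall that $w\sim a(1)2^t|\theta|^{1-t}$ as $\theta\to0$. Hence, if $v_N$ and
$v'_N$ have the profiles $\Phi$ and $\Psi$ and one of them is tight, then
$\ip{v_N}{v'_N}\to a(1)[\Phi,\Psi]$.

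We claim that if $v_N$ has the profile $\Phi$, then $p_N=\Pi v_N$ has the profile
$\Pi_\iy\Phi$. Near $\zeta=1$ we have $|O(\zeta)|\ge C^{-1}|1-\zeta|^{(1-t)/2}$.
So by (\ref{f.eval}) and evenness,
$$
|\hat p_N(\xi)|\le Ce^{|\Im\xi|}\,|\xi|^{(t-1)/2}\,|\Im\xi|^{-1/2}
$$
for complex $\xi$ with $|\xi|\le cN$, where $c>0$ is small. Averaging over discs
of radius one improves this to $|\hat p_N(\xi)|\le Ce^{|\Im\xi|}$ for
$|\xi|\le cN/2$. Let $\Phi_*$ be a locally uniform limit of a subsequence. It
satisfies the same bound, and it lies in $\cH$ by Fatou's lemma. Take $S\in\cS$
with $S(0)=1$. The functions $\Phi_*(\lambda\xi)S(\delta\xi)$ with
$\lambda,\delta>0$ and $\lambda+\delta<1$ belong to $\cS$ by the Paley-Wiener
theorem, and they approximate $\Phi_*$ in $\cH$. Thus $\Pi_\iy\Phi_*=\Phi_*$. For
$\Psi\in\cS$, the function $c_N^{-1}\sum_j\Psi(N(\theta+2\pi j))$ belongs to
$\cP_N$ by Poisson's summation formula. It is tight and has the profile $\Psi$.
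Since it is orthogonal to $p_N-v_N$, we get $[\Phi_*-\Phi,\Psi]=0$. Hence
$\Phi_*=\Pi_\iy\Phi$, which proves the claim.

Now consider the sequences $N^{-1/2}\varphi_r$ and $N^{-1/2}P_r/(r^NW(r))$. Both
are bounded and tight, the first by (\ref{f.carl}) and (\ref{f.nu}) and the
second by direct estimation. By (\ref{f.U}), $1/W_a(e^{i\xi/N})\to e^{-V(1)/2}$
locally in $L^2$. So their profiles are $e^{-V(1)/2}\Phi_\alpha$ and
$e^{-V(1)/2}\Psi_\alpha$. Here $\Phi_\alpha$ is a multiple of the even part of
$e^{-i\xi}(-i\xi)^{(t-1)/2}/(\alpha-i\xi)$, and $\Psi_\alpha$ is a multiple of
$1/(\alpha^2+\xi^2)$, with factors depending only on $\alpha$ and $t$. If $s>0$,
the claim gives
$$
N^{-1}\ip{k_r}{k_s}\to[\Phi_\alpha,\Pi_\iy\Phi_\beta],\qquad
N^{-1}\ip{q_r}{q_s}\to[\Psi_\alpha,(I-\Pi_\iy)\Psi_\beta].
$$
If $s<0$, the two sequences belonging to $s$ concentrate at $z=-1$ and have the
profile $0$. Then both limits are zero.
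\end{proof}


\section{Asymptotics of skewsymmetric Toeplitz determinants}

We can now evaluate the integral in Theorem \ref{t.id}. In this section $a$ is no
longer assumed to be sectorial. With $\Theta_N=\{1/N<|\theta|<\pi-1/N\}$,
definition (\ref{f.L}) becomes
$$
L_N(a)=\int_{\Theta_N}z^{2N}(U_a-1)\,\frac{dm}\sigma.
$$

\begin{theorem}\label{t.main}
Let $a$ be admissible. Then $\det T_{2N}(a)\ne0$ for large $N$, and
$$
\frac{\det T_{2N}(\chi a)}{\det T_{2N}(a)}
=\frac{(\det H_N[b])^2}{\det T_{2N}(a)}
\sim N^{-1/2}G^2(1/2)G^2(3/2)\,e^{L_N(a)},\qquad N\to\iy.
$$
In particular, (\ref{f.conj}) holds if and only if $e^{L_N(a)}\to1$.
\end{theorem}
\begin{proof}
For the symbol $1$ the assertion is the known asymptotics of the Legendre
determinant, $\det H_N[1]\sim N^{-1/4}G(1/2)G(3/2)$; see
\cite[Corollary 5.4]{BE1}. So we have to show that
$R_N(a)/R_N(1)\sim e^{L_N(a)}$.

Suppose first that $a$ is sectorial, and fix $0<\eta\le1$. We apply Theorem
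\ref{t.id} to $a$ and to $1$. By (\ref{f.edge}) we may restrict $r$ and $s$ to
$I_\eta$, at the cost of an error $O(\eta^{1/2})$ in the exponent. In
(\ref{f.K}) the terms $\kappa^2$ cancel. The integral of $\cR_a-\cR_1$ over $t$
and $(I_\eta\setminus I_M)^2$ tends to zero, by Proposition \ref{p.micro} and
dominated convergence. The rest of $I_\eta^2$ contributes at most
$C_\eta M^{-1/2}+o(1)$, by (\ref{f.meso}) and symmetry. Since $M$ is arbitrary,
only the terms $\kappa(A-B)$ remain.

For these we have
$$
\iint_{I_\eta^2}\kappa(A-B)\,dr\,ds=\int z^{2N-1}U\,(\tilde K_\eta-K_\eta)\,dm,
$$
where
$$
K_\eta(z)=\iint_{I_\eta^2}\frac{z\,dr\,ds}{(1-rs)(1-rz)(1-sz)}.
$$
Let $K_0$ be the same integral over $(-1,1)^2$. For $-1<z<1$, substitute
$r\mapsto(r+z)/(1+rz)$ and $s\mapsto(s+z)/(1+sz)$. Since
$\iint\kappa\,dr\,ds=\pi^2/2$, we get $K_0(z)=\pi^2z/(2(1-z^2))$. By analytic
continuation, $\tilde K_0-K_0=-i\pi^2/(2\sin\theta)$ on $\T\setminus\{\pm1\}$.

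The boundedness of $\kappa$ on $L^2(-1,1)$ gives $|K_\eta|\le C/(\sigma+\eta/N)$
and $|K_0-K_\eta|\le CN^{-1/2}\sigma^{-3/2}$. Hence
$$
|K_\eta-K_0\,1_{\Theta_N}|\le C_\eta N(1+N\sigma)^{-3/2}.
$$
The integral of $|U_a-1|$ against the right side tends to zero, because
$\int_{\sigma\le\delta}|U_a-1|\,dm=o(\delta)$ by (\ref{f.carl}) and (\ref{f.U}).
So in the difference of the expressions for $a$ and for $1$, where $U$ is
replaced by $(U_a-1)U_t$, we may replace $K_\eta$ by $K_01_{\Theta_N}$. Finally,
$$
\int_{-1}^1(1-|t|)\,U_t\,dt=-\frac{8i}{\pi^2}\,z\,\sign\theta.
$$
The difference of the two exponents is therefore
$$
-\frac14\int_{\Theta_N}z^{2N}(U_a-1)\,\frac{-8i\,\sign\theta}{\pi^2}\,
\frac{-i\pi^2}{2\sin\theta}\,dm+O(\eta^{1/2})+o(1)
=L_N(a)+O(\eta^{1/2})+o(1).
$$
Letting $\eta\to0$ settles the sectorial case.

In general, (A2) gives a real, even, continuous $\phi$ with
$\|\Im V-\phi\|_\iy<\pi/2$. Approximate $e^{i\phi}$ uniformly by a polynomial $c$
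in $x$ with simple zeros. Then $a=ca_0$ with $a_0$ sectorial and admissible, and
$c$ is a constant multiple of a function as in Proposition \ref{p.chr}. Apply
that proposition to the three determinants in (\ref{f.RD}). Since
$Z_0^2=Z_1Z_{-1}$, it gives $R_N(a)/R_N(a_0)\to1$. The function $U_c$ is smooth
with $U_c(\pm1)=1$, so $U_{a_0}(U_c-1)/\sigma$ is integrable. Hence
$L_N(a)-L_N(a_0)\to0$ by the Riemann-Lebesgue lemma.
\end{proof}

The integral $L_N(a)$ resembles a partial sum of a Fourier series, and it obeys
the same convergence test.

\begin{corollary}\label{c.DL}
If $a$ is admissible and $\omega(\delta)=o(1/|\log\delta|)$, then (\ref{f.conj})
holds.
\end{corollary}
\begin{proof}
By the end of the previous proof we may assume that $a$ is sectorial. We use the
notation (\ref{f.split}); now $\omega_N\log N\to0$. The part $\sigma>\sigma_1$ of
$L_N(a)$ tends to zero by the Riemann-Lebesgue lemma. Put
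$$
U^{(N)}=U_ae^{-ih^c}=\exp\big(i(V'')^c+i(P_\rho*V')^c\big).
$$
H\"older's inequality, (\ref{f.nu}) and Proposition \ref{p.conj}(b) give
$\int P_r|U_a-U^{(N)}|\,dm\le C\omega_N$. By (\ref{f.carl}), replacing $U_a$ by
$U^{(N)}$ changes the integral by $O(\omega_N\log N)$.

Since $V'$ is continuous, $(P_\rho*V')^c=o(\log N)$ uniformly, and its $j$-th
derivative is $O(N^{j/4})$. The function $(V'')^c$ is smooth for
$\sigma\le\sigma_1$, and $U^{(N)}(\pm1)=1$. So on this set
$(U^{(N)}-1)/\sin\theta$ and its derivative are $O(N^{2/3})$. An integration by
parts shows that the remaining integral is $O(N^{-1/3})$.
\end{proof}

The next result shows that $o$ cannot be replaced by $O$ in the corollary.

\begin{theorem}\label{t.ex}
Let $1/2<\beta\le1$. There are a real even function $V$, with modulus of
continuity $O(|\log\delta|^{-\beta})$ on all of $\T$, and integers $N_j\to\iy$
such that $a=e^V$ satisfies
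$$
R_{N_j}(a)\sim N_j^{-1/2}G^2(1/2)G^2(3/2)
\exp\Big(\frac{(-1)^j}\pi(\log N_j)^{1-\beta}\Big).
$$
\end{theorem}
\begin{proof}
Let $V=\sum_{j\ge1}c_j\cos2N_j\theta$ with $c_j=(-1)^{j+1}(\log N_j)^{-\beta}$,
where $N_1\ge8$ and $\log N_{j+1}\ge(\log N_j)^4$. If $N_j\le1/\delta<N_{j+1}$,
then
$$
\omega(\delta)\le C\delta N_j|c_j|+C|c_{j+1}|\le C|\log\delta|^{-\beta}.
$$
So $a$ is admissible. Put $N=N_j$ and $\phi=\sum_{i<j}c_i\sin2N_i\theta$. Then
$$
\cos(2N\theta+V^c)=\cos(2N\theta+\phi)-c_j\sin2N\theta\,\sin(2N\theta+\phi)
+O\big((\log N)^{-2\beta}\big).
$$
The last term contributes $o(1)$ to (\ref{f.L}). For fixed $\phi$ the quotient
$\phi/\sin\theta$ is bounded. Hence, as $N\to\iy$, we have $L_N(e^{V_*})\to0$ for
the trigonometric polynomial $V_*$ with $V_*^c=\phi$, and
$$
\int_{1/N}^{\pi-1/N}\frac{\sin2N\theta\,\sin(2N\theta+\phi)}{\sin\theta}\,d\theta
=\log N+O_\phi(1).
$$
If each $N_j$ is chosen sufficiently large in terms of its predecessors, then
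$L_{N_j}(a)=-c_j\pi^{-1}\log N_j+o(1)$. Now apply Theorem \ref{t.main}.
\end{proof}

For $\beta=1$ the sequence $N^{1/2}R_N(a)$ thus has no limit. For $\beta<1$ its
lower limit is $0$ and its upper limit is $\iy$. These symbols are positive, have
an absolutely convergent Fourier series, and even satisfy $a(-z)=a(z)$.

The bound in (A2) cannot be relaxed either. For $a=\sign(\cos\theta)$ the
distance in question is exactly $\pi/2$. Here $b$ is odd, so $\det H_N[b]=0$ for
odd $N$. On the other hand, $a$ is a rotation of $-i\chi$, so
$|\det T_{2N}(a)|=(\det H_N[1])^2\ne0$. Thus $R_N(a)=0$ for all odd $N$.


\section{Asymptotics of Hankel determinants}

In this section we drop the conditions (A2) and (A3). We follow the idea of
Golinskii and Ibragimov \cite{GI} (see \cite[Chapter 6]{Si}) of expressing the
determinant through recurrence coefficients. The product formula used below is
equivalent to the one in terms of canonical moments \cite{DS}.

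Let $b\in L^1[-1,1]$ be nonnegative, with
$V(e^{i\theta})=\log b(\cos\theta)$ in $L^1(\T)$. Put $w=e^V\sigma$, so that
$\det H_N[b]=D_N(w)$. Let $\Phi_n$ be the monic orthogonal polynomials of $w$ on
$\T$. The Verblunsky coefficients $\alpha_n=-\Phi_{n+1}(0)$ lie in $(-1,1)$.
Szeg\H{o}'s theorem and Szeg\H{o}'s relation between the circle and the interval
\cite[Sections 2.3 and 13.1]{Si} state that
\begin{equation}\label{f.sz}
\|\Phi_n\|^2=\frac{e^{V_0}}2\prod_{j\ge n}\frac1{1-\alpha_j^2},\qquad
\frac{D_{n+1}(w)}{D_n(w)}=\frac{2\|\Phi_{2n}\|^2}{1-\alpha_{2n-1}}\quad(n\ge1),
\end{equation}
while $D_1(w)=\|\Phi_0\|^2$. For $b=1$ one has $\alpha_{2n-2}=0$ and
$\alpha_{2n-1}=\alpha_n^\circ:=-1/(2n+1)$. With $\lambda(\alpha)=-\log(1-\alpha^2)$
define, for $n\ge1$,
$$
d_n=\log\frac{1-\alpha_{2n-1}}{1-\alpha_n^\circ},\qquad
s_n=n\big(\lambda(\alpha_{2n-2})+\lambda(\alpha_{2n-1})
-\lambda(\alpha_n^\circ)\big)-d_n.
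$$

\begin{proposition}\label{p.sum}
The numbers $s_n$ are nonnegative, and
$$
\lim_{N\to\iy}\log\frac{\det H_N[b]}{e^{NV_0}\det H_N[1]}
=S(V):=\sum_{n\ge1}s_n\in[0,\iy].
$$
\end{proposition}
\begin{proof}
The function $n\lambda(\alpha)-\log(1-\alpha)$ has its minimum at
$\alpha_n^\circ$, and its second derivative is at least $2n$. Hence
$s_n\ge n(\alpha_{2n-1}-\alpha_n^\circ)^2$. By (\ref{f.sz}) the logarithm in the
assertion equals
$$
\sum_{n<N}s_n+\sum_{n\ge N}\frac Nn\,(s_n+d_n).
$$
The second sum is at least $-N\sum_{n\ge N}\lambda(\alpha_n^\circ)\ge-C$. This
settles the case $S(V)=\iy$. If $S(V)<\iy$, then $|d_n|\le C(s_n/n)^{1/2}$. By
the Cauchy-Schwarz inequality the second sum is then
$O\big((\sum_{n\ge N}s_n)^{1/2}\big)$, which tends to zero.
\end{proof}

\begin{theorem}\label{t.szego}
Let $b\in L^1[-1,1]$ and $b(\cos\theta)=e^{V(e^{i\theta})}$ with an even
$V\in L^1(\T)$. Suppose that $V$ is real, or that $V$ is complex with
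$\sum k|V_k|^2<\iy$. Then
$$
\lim_{N\to\iy}N^{1/4}e^{-NV_0}\det H_N[b]
=G(1/2)G(3/2)\exp\Big(\frac12\sum_{k=1}^\iy kV_k^2\Big).
$$
For real $V$ this includes the case where the right side is infinite.
\end{theorem}
\begin{proof}
Let $V$ be real, and put $J(V)=\frac12\sum_{k\ge1}kV_k^2$. We have to show that
$S(V)=J(V)$. Let $\phi=\log c$, where $c$ is a polynomial in $x$ which is
positive on $[-1,1]$ and has simple zeros. Such functions $\phi$ are dense among
the real even functions in $C^\iy(\T)$. We have
$c=e^{\phi_0}\prod(1-\zeta_jz)(1-\zeta_j/z)$ and $k\phi_k=-\sum_j\zeta_j^k$.
Proposition \ref{p.chr} with $W=e^{V_+}((1-z^2)/2)^{1/2}$ gives
\begin{equation}\label{f.shift}
S(V+\phi)=S(V)+\sum_{k\ge1}kV_k\phi_k+J(\phi).
\end{equation}
The left side is nonnegative. Letting $\phi$ tend to $-\sum_{|k|\le n}V_kz^k$,
and then $n\to\iy$, we obtain $S(V)\ge J(V)$.

Conversely, let $J(V)<\iy$. Since $S(0)=0$, formula (\ref{f.shift}) shows that
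$S(\phi)=J(\phi)$. Choose a sequence of such functions $\phi$ with $\phi_0=V_0$
and $J(V-\phi)\to0$. The Lebedev-Milin inequality
$\int e^{\phi}\,dm\le e^{\phi_0+2J(\phi)}$, applied to $2\phi$ and $2V$, implies
$e^\phi\to e^V$ in $L^1$. So each Verblunsky coefficient converges, and Fatou's
lemma gives $S(V)\le\lim J(\phi)=J(V)$.

For complex $V$ we use Vitali's theorem, as Johansson \cite{Jo} did for Toeplitz
determinants. Let $E_N(\zeta)$ be the quotient under the logarithm in Proposition
\ref{p.sum}, formed with $\Re V+\zeta\,\Im V$ in place of $V$. It is an entire
function of $\zeta$. Heine's multiple integral for the Hankel determinant shows
that $|E_N(\zeta)|\le E_N(\Re\zeta)$, and that $\log E_N$ is convex on $\R$. We
have just proved that $E_N(\zeta)\to\exp J(\Re V+\zeta\,\Im V)$ for real $\zeta$.
Hence the sequence is locally bounded, and the same limit holds at $\zeta=i$.
\end{proof}

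The strong Szeg\H{o} theorem in the form proved in \cite{Jo} states that
$\det T_N(e^V)\sim\exp(NV_0+\sum_{k\ge1}kV_kV_{-k})$ whenever
$\sum|k||V_k|^2<\iy$. Together with Theorem \ref{t.szego} it gives a further
class of symbols for which the conjecture is true. They need not be continuous,
or even bounded, near $\pm1$.

\begin{corollary}
Formula (\ref{f.conj}) holds for $a=e^V$ whenever $V$ is even and
$\sum k|V_k|^2<\iy$.
\end{corollary}


\end{document}
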